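\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Kol}{\operatorname{Kol}}
\newcommand{\Was}{\mathcal{W}_1}
\newcommand{\dd}{\,\mathrm{d}}

\title[Optimal rates for operator-valued matrices]{Optimal Rates for Operator-Valued Matrices\\ with Exchangeable Entries}
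\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N\times N$ matrices whose entries are exchangeable contractions in an arbitrary tracial $W^*$-probability space. We prove that their Cauchy transform differs from that of an operator-valued semicircular element by at most a universal constant times $N^{-1}(\Im(z)^{-1}+\Im(z)^{-3})$. This removes the finite-dimensionality hypothesis from a theorem of Banna and C\'ebron and replaces their rate $N^{-1/2}$ by $N^{-1}$. The dependence on both $N$ and $\Im(z)$ is optimal, and so are the resulting bounds on the Wasserstein and Kolmogorov distances. Wigner and Wishart matrices are covered as well. The proof combines an approximate embedding of the full Fock space, built from trails in the complete graph, with a polynomial interpolation argument from quantum query complexity.
\end{abstract}

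\maketitle

\section{Introduction}

Wigner's semicircle law does not require the entries of the matrix to be independent. Chatterjee \cite{Ch} showed that exchangeability is enough, and Banna and C\'ebron \cite{BC} carried this result over to entries that do not commute. They consider exchangeable elements $(x_{ij})_{1\le i,j\le N}$ of a tracial $W^*$-probability space $(\M,\tau)$ and the matrix $A$ with entries $(x_{ij}+x_{ji}^*)/\sqrt{2N}$. Write $K=\|x_{11}\|_\infty$ and $y=\Im(z)$. Their main result \cite[Theorem 3.6]{BC} compares the Cauchy transform of $A$ with that of an operator-valued semicircular element $S$:
\begin{equation}\label{eq:BC}
|g_A(z)-g_S(z)|\le C d^2\,\frac{(|z|\vee K\vee1)^4}{(y\wedge1)^6}\,\frac1{\sqrt N},
\end{equation}
provided that $\M$ is a direct integral of matrix algebras of size at most $d$. This hypothesis enters through the norm of a partial transposition. It excludes all $\mathrm{II}_1$ factors, and \eqref{eq:BC} gives no convergence for blocks of size $d\ge N^{1/4}$.

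The purpose of this paper is to determine the true size of the error. In Theorem \ref{thm:main} we prove that, for \emph{every} tracial $W^*$-probability space,
\begin{equation}\label{eq:intro}
|g_A(z)-g_S(z)|\le \frac CN\Big(\frac1y+\frac{K^2}{y^3}\Big),
\end{equation}
where $C$ is universal and $S$ is the same element as in \eqref{eq:BC}. A matching lower bound is given in Theorem \ref{thm:opt}. A local form of \eqref{eq:intro} shows that the Wasserstein distance between the two distributions is at most $CK/\sqrt N$. It also shows that their Kolmogorov distance is $O(N^{-\beta/2})$ when the distribution function of $S$ is $\beta$-H\"older. These rates are optimal too. For $\beta=1$, the Kolmogorov rate obtained from \eqref{eq:BC} in \cite{BC} is $N^{-1/24}$.

To our knowledge, \eqref{eq:BC} is the best estimate previously available for noncommuting exchangeable entries. Related results assume some form of independence. Entries that are free with amalgamation, or Boolean independent, are treated by the Lindeberg method in \cite{BM,ABT}, with rate $N^{-1/2}$ in the free case. For independent blocks of fixed size, local laws give errors $N^{-1+\epsilon}$ \cite{AEKN,EKS}, and for scalar Wigner matrices the Kolmogorov rate is $N^{-1}$ \cite{GT}. For growing blocks, Bandeira, Boedihardjo and van Handel \cite{BBvH} compare the resolvent of a Gaussian matrix with that of its free model. Their error is proportional to $y^{-5}$ and to the norm of the covariance of the entries, which can be of order $d/N$ here. The universality theory of Brailovskaya and van Handel \cite{BvH} then reaches non-Gaussian independent blocks, at an additional cost of order $N^{-1/2}$. Parraud \cite{Pa} obtains expansions in powers of $N^{-2}$ for smooth functions of GUE matrices with coefficients in any tracial $C^*$-algebra; see also \cite{CGvH,FM}. Our optimality statements concern the whole class of exchangeable families, and do not prevent such special models from converging faster.

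The main ingredient is a direct comparison, for independent entries, between the matrix and the Fock space model of $S$. We send a tensor of length $k$ to a sum over the walks of length $k$ that repeat no edge. The resulting map intertwines the two operators up to an error of norm $O(N^{-1/2})$. Moreover, this error is almost orthogonal to the range of the map, so that it affects the Cauchy transform only at order $N^{-1}$. Only Hilbert space estimates are used, which is why no dimension appears. For i.i.d.\ blocks this gives the bound $CK^2/(Ny^3)$ in operator norm (Theorem \ref{thm:iid}), which appears to be new as well. The construction is in the spirit of the compressed and path-recording oracles of Zhandry \cite{Zh19} and of Ma and Huang \cite{MH}, and of the use of non-backtracking walks in \cite{So}. Creation and annihilation operators have also been used recently to bound norms of random matrices \cite{BKNPW}.

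Exchangeability allows us to shuffle the entries at random, so the second ingredient is a comparison between sampling with and without replacement. For this we use the interpolating distributions and the polynomial inequality by which Zhandry \cite{Zh12,Zh15} compared random functions with random permutations. Both are due to him. What we add is a dimension-free moment bound that makes them applicable to spectral distributions. Polynomial interpolation also underlies the approach to strong convergence in \cite{CGTvH,CGvH}.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:comparison} contains the two comparisons and the main theorem. In Section \ref{sec:matrices} we bound the Wasserstein and Kolmogorov distances, prove optimality, and treat infinite families. Sections \ref{sec:wigner} and \ref{sec:wishart} deal with Wigner and Wishart matrices. The construction of the intertwining map is postponed to Section \ref{sec:proof}.

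\tableofcontents

\section{Preliminaries}\label{sec:prelim}

The letters $C$ and $c$ denote positive universal constants whose values may change. We write $[n]=\{1,\dots,n\}$. Inner products are linear in the second variable.

\medskip
\noindent\textbf{Noncommutative probability spaces.}
Throughout, $\M$ is a von Neumann algebra with a faithful normal tracial state $\tau$, and $\|x\|_p=\tau(|x|^p)^{1/p}$. On $M_N(\M)=\M\otimes M_N(\C)$ we use $\tau_N=\tau\otimes\tr_N$, where $\tr_N$ is the normalized trace. The matrix units are denoted by $E_{ij}$. For random elements the trace is $\E\circ\tau_N$; their $L^p$-norms and distributions always refer to this trace.

\medskip
\noindent\textbf{Exchangeability.}
A family $\ux=(x_1,\dots,x_n)$ in $\M$ is \emph{exchangeable} if its joint $*$-moments under $\tau$ are unchanged when the indices are permuted. All the $x_k$ then have the same norms. We write $\av(\ux)=\frac1n\sum_kx_k$ and $\bar x_k=x_k-\av(\ux)$.

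\medskip
\noindent\textbf{Cauchy transforms and distances.}
For a self-adjoint $a$ we put $R_a(b)=(b-a)^{-1}$. If $\Im(b)\ge y>0$, then $\|R_a(b)\|\le1/y$. The distribution of $a$ is $\mu_a$, and its Cauchy transform is $g_a(z)=\int(z-t)^{-1}\dd\mu_a(t)$ for $z\in\C^+$. For a probability measure $\mu$ we write $g_\mu$ for its Cauchy transform, $F_\mu$ for its distribution function, and $\hat\mu(t)=\int e^{its}\dd\mu(s)$. The Kolmogorov and Wasserstein distances are
\[
\Kol(\mu,\nu)=\|F_\mu-F_\nu\|_{L^\infty},\qquad \Was(\mu,\nu)=\|F_\mu-F_\nu\|_{L^1}.
\]
Integration by parts gives $|g_\mu(z)-g_\nu(z)|\le\pi\Kol(\mu,\nu)/\Im(z)$. We recall two standard perturbation bounds.

\begin{lemma}\label{lem:rank}
Let $a,a'\in\M$ be self-adjoint. Then $\Was(\mu_a,\mu_{a'})\le\|a-a'\|_1$. If $p$ is a projection with $(a-a')(1-p)=0$, then $\Kol(\mu_a,\mu_{a'})\le\tau(p)$.
\end{lemma}

\begin{proof}
If $F_{\mu_a}(t)>F_{\mu_{a'}}(t)+\tau(p)$, the projection $1_{(-\infty,t]}(a)\wedge1_{(t,\infty)}(a')\wedge(1-p)$ has positive trace. A unit vector $\xi$ in its range satisfies $\langle\xi,a\xi\rangle\le t<\langle\xi,a'\xi\rangle$ and $a\xi=a'\xi$, which is impossible. By symmetry, this proves the second claim. The same argument without $p$ shows that $a'\le a$ implies $F_{\mu_a}\le F_{\mu_{a'}}$, and hence $\Was(\mu_a,\mu_{a'})=\tau(a-a')$. In general, compare both $a$ and $a'$ with $a'+(a-a')_+$.
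\end{proof}

\noindent\textbf{Operator-valued semicircular elements.}
We refer to \cite{Sp,Sh,MS} for the following facts. Let $\eta:\B\to\B$ be completely positive, and let $S$ be a centered $\B$-valued semicircular element with variance $\eta$. Then $\|S\|\le2\|\eta(1)\|^{1/2}$, and the $\B$-valued moments of $S$ are given by
\begin{equation}\label{eq:moments}
M_0=1,\qquad M_1=0,\qquad M_k=\sum_{j=0}^{k-2}\eta(M_j)M_{k-2-j}.
\end{equation}
Its $\B$-valued Cauchy transform $G_S$ satisfies $bG_S(b)=1+\eta(G_S(b))G_S(b)$. When $\B\subset\M$, the distribution $\mu_S$ is the measure with moments $\tau(M_k)$. By \eqref{eq:moments}, it does not change if $\B$ is replaced by another von Neumann subalgebra that is stable under $\eta$.

To a family $\ux\in\M^n$ we associate the variance
\begin{equation}\label{eq:eta}
\eta_{\ux}(b)=\frac1{2n}\sum_{k=1}^n\big(\bar x_kb\bar x_k^*+\bar x_k^*b\bar x_k\big),\qquad b\in\M.
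\end{equation}
A semicircular element with this variance is
\begin{equation}\label{eq:S}
S(\ux)=\frac1{\sqrt{2n}}\sum_{k=1}^n\big(\bar x_k\otimes c_k+\bar x_k^*\otimes c_k^*\big),
\end{equation}
where $c_1,\dots,c_n$ are free standard circular elements. If all $\|x_k\|_\infty\le K$, then $\|S(\ux)\|\le4K$.

\section{Comparison with the Fock space model}\label{sec:comparison}

\subsection{Independent entries}\label{sec:iid}
No trace is needed in this subsection. Let $H$ be a Hilbert space, and let $\Sigma$ be a finite probability space with a measure-preserving involution $s\mapsto\check s$. Let $w:\Sigma\to B(H)$ satisfy
\[
w(\check s)=w(s)^*,\qquad \E w=0,\qquad \|w(s)\|\le L .
\]
Take independent labels $(s_{ij})_{1\le j<i\le N}$ with the law of $\Sigma$. Put $s_{ji}=\check s_{ij}$, and $w_{ij}=w(s_{ij})$ for $i\ne j$. Let $w_{11},\dots,w_{NN}$ be centered self-adjoint random operators of norm at most $L$. We assume that they take finitely many values and are independent of each other and of the labels. Denoting the underlying probability space by $\Omega$, we regard
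\[
W=N^{-1/2}(w_{ij})_{1\le i,j\le N}
\]
as a self-adjoint operator on $\K=L^2(\Omega;H)\otimes\C^N$.

Let $\F_k\subset L^2(\Sigma^k;H)$ consist of the functions whose average in each variable is zero. Let $\F_0=H$ and $\F=\bigoplus_{k\ge0}\F_k$. The creation operator $\ell$ and its adjoint act on $\phi\in\F_k$ by
\begin{align*}
(\ell\phi)(s_1,\dots,s_{k+1})&=w(s_{k+1})\phi(s_1,\dots,s_k),\\
(\ell^*\phi)(s_1,\dots,s_{k-1})&=\E_s\big[w(s)^*\phi(s_1,\dots,s_{k-1},s)\big],
\end{align*}
with $\ell^*=0$ on $\F_0$. Note that $\|\ell\|\le L$. An operator $b\in B(H)$ acts pointwise on $\F$ and on $\K$, and $\ell^*b\ell=\eta(b):=\E[w^*bw]$. Thus $S=\ell+\ell^*$ is the usual Fock space realization of a $B(H)$-valued semicircular element with variance $\eta$, and $G_S(b)$ is the compression of $R_S(b)$ to $\F_0$. We write $\Lambda$ for the number operator, which equals $k$ on $\F_k$.

\begin{proposition}\label{prop:V}
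There is a bounded operator $V:\F\to\K$ such that, with $D=WV-VS$:
\begin{enumerate}
\item[(i)] $Vb=bV$ for $b\in B(H)$, while $V\xi=\xi\otimes e_1$ and $V^*V\xi=\xi$ for $\xi\in\F_0$;
\item[(ii)] $\|D\|\le CL/\sqrt N$;
\item[(iii)] for all $\phi,\psi$ in the domain of $\Lambda$,
\[
|\langle V\psi,D\phi\rangle|\le\frac{CL}N\big(\|\Lambda\psi\|\,\|\phi\|+\|\psi\|\,\|\Lambda\phi\|\big).
\]
\end{enumerate}
\end{proposition}

The proof is given in Section \ref{sec:proof}. The resolvent estimate follows quickly.

\begin{theorem}\label{thm:iid}
Let $G_W(b)=\E(\id\otimes\tr_N)[R_W(b)]$. If $b\in B(H)$ and $\Im(b)\ge y>0$, then
\[
\|G_W(b)-G_S(b)\|\le\frac{CL^2}{Ny^3}.
\]
Moreover, for $\xi\in H$ and $z\in\C^+$,
\begin{equation}\label{eq:iidlocal}
\big|\langle\xi,(G_W(z)-G_S(z))\xi\rangle\big|\le\frac{CL^2}{N\Im(z)^2}\,\big|\Im\langle\xi,G_S(z)\xi\rangle\big|.
\end{equation}
\end{theorem}

\begin{proof}
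Let $\xi,\zeta\in\F_0$, and put $\phi=R_S(b)\xi$ and $\psi=R_S(b^*)\zeta$. Since $V$ commutes with $b$ and $b^*$,
\[
R_W(b)V\xi=V\phi+R_W(b)D\phi,\qquad R_W(b^*)V\zeta=V\psi+R_W(b^*)D\psi .
\]
We take the inner product of the first identity with $V\zeta$, and then use the second identity and (i). This gives
\begin{equation}\label{eq:second}
\big\langle\zeta,\big(\E[R_W(b)_{11}]-G_S(b)\big)\xi\big\rangle=\langle V\psi,D\phi\rangle+\langle D\psi,R_W(b)D\phi\rangle .
\end{equation}
By (ii), the last term is at most $CL^2\|\psi\|\|\phi\|/(Ny)$ in absolute value.

To use (iii), set $\Lambda_m=\min(\Lambda,m)$ for an integer $m\ge1$. This operator commutes with $b$, vanishes on $\xi$, and satisfies $\|[\Lambda_m,S]\|\le2L$. Hence $(b-S)\Lambda_m\phi=[\Lambda_m,S]\phi$, and $\|\Lambda_m\phi\|\le2L\|\phi\|/y$. Letting $m\to\infty$ gives $\|\Lambda\phi\|\le2L\|\phi\|/y$. The same bound holds for $\psi$.

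Therefore \eqref{eq:second} is at most $CL^2\|\psi\|\|\phi\|/(Ny)$ in absolute value. By relabeling, this holds for every diagonal entry of $R_W(b)$, and so for their average. The first claim follows from $\|\phi\|\le\|\xi\|/y$ and $\|\psi\|\le\|\zeta\|/y$. For the second, take $b=z$ and $\zeta=\xi$, so that $\|\phi\|^2=\|\psi\|^2=|\Im\langle\xi,G_S(z)\xi\rangle|/\Im(z)$.
\end{proof}

\subsection{Sampling with and without replacement}\label{sec:switch}
Fix a set of positions $I\subset[N]^2$ with $|I|\ge N^2/2$, and weights $\lambda_a\in[0,1]$ for $a\in I$. For $\omega\in\M^I$ define
\begin{equation}\label{eq:AB}
A(\omega)=\frac1{\sqrt N}\sum_{a\in I}\lambda_a\big(\omega_a\otimes E_a+\omega_a^*\otimes E_a^*\big),\qquad B(\omega)=A\big((\omega_a-\av(\omega))_{a\in I}\big).
\end{equation}
Subtracting the empirical mean yields a moment bound that is uniform over all permutation invariant laws.

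\begin{lemma}\label{lem:apriori}
Let $\omega$ be a random element of $\M^I$ that takes finitely many values. Assume that its law is invariant under permutations of $I$ and that $\|\omega_a\|_\infty\le K$. Then, for every $k\ge1$,
\[
\|B(\omega)\|_k\le CK\big(1+\sqrt{k/N}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $k=2l$ is an even integer. Let $\iota$ be uniform among the involutions of $I$ with at most one fixed point. Averaging over $\iota$ alone gives
\[
\E_\iota[\omega_a-\omega_{\iota(a)}]=\theta\,(\omega_a-\av(\omega)),
\]
where $\theta=1$ if $|I|$ is odd and $\theta=|I|/(|I|-1)$ otherwise. By convexity it is enough to bound $\|A(d)\|_k$ for a fixed $\iota$, where $d_a=\omega_a-\omega_{\iota(a)}$.

Swapping $\omega_a$ and $\omega_{\iota(a)}$ preserves the law of $\omega$. So we may replace $d_a$ by $\epsilon_ad_a$, where $\epsilon_a=\epsilon_{\iota(a)}$ are uniform signs, independent for different pairs and independent of $\omega$. Choose one position in each pair to form a set $I_1$, and let $I_2=\iota(I_1)$. Then $\sqrt N A((\epsilon_ad_a)_a)$ is the sum of the two matrices $X_j=\sum_{a\in I_j}\epsilon_a\lambda_ad_a\otimes E_a$ and their adjoints. Within each $X_j$ the signs are independent.

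Now expand $\E\tau_N[(X_jX_j^*)^l]$. Each product of signs has expectation $0$ or $1$, and each trace of a product of entries is at most $(2K)^{2l}$ in absolute value. Hence
\[
\E\tau_N[(X_jX_j^*)^l]\le(2K)^{2l}\,\E\tr_N[(\mathcal E\mathcal E^*)^l]\le(2K)^k\,\E\|\mathcal E\|^k,
\]
where $\mathcal E$ is an $N\times N$ matrix of independent signs. By \cite[Theorem 4.4.5]{Ve}, we have $\|\mathcal E\|\le C(\sqrt N+t)$ with probability at least $1-2e^{-t^2}$. Thus $(\E\|\mathcal E\|^k)^{1/k}\le C(\sqrt N+\sqrt k)$, which proves the lemma.
\end{proof}

The next inequality is due to Zhandry \cite{Zh12}. We include a proof for completeness.

\begin{lemma}\label{lem:poly}
Let $p$ be a complex polynomial of degree at most $q$, where $q\ge1$. If $|p(1/r)|\le M$ for all integers $r\ge1$, then $|p(1/r)-p(0)|\le7Mq^3/r$ for all such $r$.
\end{lemma}

\begin{proof}
The polynomial $P(u)=(p(u)-p(0))/u$ has degree less than $q$ and satisfies $|P(1/r)|\le2Mr$. This settles the case $r\le q^3$.

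Define $r_q=1$ and $r_j=\lceil(j+1)^2r_{j+1}/j^2\rceil$ for $1\le j<q$. Then $j^2r_j$ is nonincreasing in $j$, and $j^2r_j\le\sum_{l=j}^ql^2\le q^3$. The monotonicity gives $|1-r_l/r_j|\ge|1-j^2/l^2|$ for $l\ne j$. The product formula for the sine gives $\prod_{l\ge1,\,l\ne j}|1-j^2/l^2|=1/2$, and the factors with $l>q\ge j$ are less than $1$. For $0\le u\le q^{-3}\le1/r_1$, Lagrange interpolation at the points $1/r_j$ therefore yields
\[
|P(u)|\le\sum_{j=1}^q2Mr_j\prod_{l\le q,\ l\ne j}\frac1{|1-r_l/r_j|}\le4Mq^3\sum_{j\ge1}\frac1{j^2}\le7Mq^3.\qedhere
\]
\end{proof}

Let $n\ge|I|$, and let $x_1,\dots,x_n$ be any elements of $\M$ of norm at most $K$. Following \cite{Zh15}, we define a random map $\sigma_r:I\to[n]$ for each integer $r\ge1$. Color the positions independently and uniformly with $r$ colors. Then assign distinct, uniformly chosen elements of $[n]$ to the colors that occur. The map $\sigma_n$ is uniform among all maps $I\to[n]$. We let $\sigma_\infty$ be a uniform injection, and we put $\omega^{(r)}=(x_{\sigma_r(a)})_{a\in I}$.

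\begin{proposition}\label{prop:switch}
Let $\mu_1$ and $\mu_2$ be the distributions of $B(\omega^{(\infty)})$ and $B(\omega^{(n)})$. Then
\[
|\hat\mu_1(t)-\hat\mu_2(t)|\le\frac C{N^2}\big(K|t|+K^3|t|^3\big),\qquad t\in\mathbb R.
\]
\end{proposition}

\begin{proof}
Let $J\subset I$ have $j\ge1$ elements, and let $\alpha:J\to[n]$ take $m$ distinct values. Then
\[
\mathbb P(\sigma_r|_J=\alpha)=\frac{r(r-1)\cdots(r-m+1)}{r^j}\cdot\frac1{n(n-1)\cdots(n-m+1)} .
\]
This is a polynomial in $1/r$ of degree less than $j$, and its value at $0$ is $\mathbb P(\sigma_\infty|_J=\alpha)$. Now $\tau_N[B(\omega)^k]$ is a sum of terms that each involve at most $k$ of the $\omega_a$. Consequently
\[
a_k(r):=\frac{(it)^k}{k!}\,\E\tau_N\big[B(\omega^{(r)})^k\big],\qquad r\in\{1,2,\dots,\infty\},
\]
is a polynomial in $1/r$ of degree at most $k$. The sum $\sum_{k\ge0}a_k(r)$ is a characteristic function, so it has modulus at most $1$. It equals $\hat\mu_1(t)$ for $r=\infty$ and $\hat\mu_2(t)$ for $r=n$.

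Put $u=K|t|$. Lemma \ref{lem:apriori} applies to every $\omega^{(r)}$. Together with $k!\ge(k/e)^k$, it gives
\begin{equation}\label{eq:ak}
\sup_r|a_k(r)|\le\Big(\frac{Cu}k+\frac{Cu}{\sqrt{kN}}\Big)^k,\qquad k\ge1.
\end{equation}
If $u\le1$, we apply Lemma \ref{lem:poly} to each $a_k$ and obtain
\[
|\hat\mu_1(t)-\hat\mu_2(t)|\le\frac{7u}n\sum_{k\ge1}k^3\Big(\frac C{\sqrt k}\Big)^k\le\frac{Cu}n .
\]
If $1\le u\le N$, then $u/\sqrt{kN}\le\sqrt{u/k}$. Hence \eqref{eq:ak} is at most $2^{-k}$ for all $k>q:=\lceil C_1u\rceil$, when the universal constant $C_1$ is large enough. The polynomial $\sum_{k\le q}a_k(r)$ is then bounded by $2$ for every $r$. Applying Lemma \ref{lem:poly} to it and to each remaining term gives
\[
|\hat\mu_1(t)-\hat\mu_2(t)|\le\frac7n\Big(2q^3+\sum_{k>q}k^32^{-k}\Big)\le\frac{Cu^3}n .
\]
In both cases we conclude by $n\ge N^2/2$. For $u>N$ the claim is trivial.
\end{proof}

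\subsection{Application to an operator-valued matrix}\label{sec:main}
Let $n\ge N^2$ and $\ux=(x_1,\dots,x_n)\in\M^n$. We arrange the first $N^2$ elements in an array by setting $x_{ij}=x_{(i-1)N+j}$, and we define $A(\ux)\in M_N(\M)$ by
\[
[A(\ux)]_{ij}=\frac1{\sqrt{2N}}(x_{ij}+x_{ji}^*).
\]
This is \eqref{eq:AB} with $I=[N]^2$ and $\lambda_a=1/\sqrt2$. The setting of \cite{BC} is $n=N^2$. Allowing larger $n$ will be useful for infinite families.

\begin{theorem}\label{thm:main}
Let $(\M,\tau)$ be any tracial $W^*$-probability space. Let $n\ge N^2$, and let $\ux\in\M^n$ be exchangeable with $\|x_1\|_\infty\le K$, where $K>0$. Put $A=A(\ux)$, and let $S$ be a centered semicircular element with the variance \eqref{eq:eta}. Then, for every $z\in\C^+$ and $y=\Im(z)$,
\begin{equation}\label{eq:global}
\big|(\tau\otimes\tr_N)[R_A(z)]-g_S(z)\big|\le\frac CN\Big(\frac1y+\frac{K^2}{y^3}\Big).
\end{equation}
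More precisely,
\begin{equation}\label{eq:local}
\big|(\tau\otimes\tr_N)[R_A(z)]-g_S(z)\big|\le C\Big(\frac1{Ny}+\frac{K^2|\Im g_S(z)|}{Ny^2}+\frac{K^3}{N^2y^4}\Big).
\end{equation}
The constant $C$ is universal.
\end{theorem}

We pass from $A$ to $S$ in four steps. They are recorded separately because they will be used again.

\begin{proposition}\label{prop:chain}
Under the hypotheses of Theorem \ref{thm:main}, there are compactly supported probability measures $\mu_0=\mu_A$, $\mu_1$, $\mu_2$, $\mu_3$ and $\mu_4=\mu_S$ such that:
\begin{enumerate}
\item[(a)] for $j\in\{0,2\}$, $\Kol(\mu_j,\mu_{j+1})\le1/N$ and $\Was(\mu_j,\mu_{j+1})\le3K/\sqrt N$;
\item[(b)] $|\hat\mu_1(t)-\hat\mu_2(t)|\le CN^{-2}(K|t|+K^3|t|^3)$, and $\mu_1,\mu_2$ have second moments at most $CK^2$;
\item[(c)] $|g_{\mu_3}(z)-g_S(z)|\le CK^2|\Im g_S(z)|/(N\Im(z)^2)$ for $z\in\C^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
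Every injection $I\to[n]$ extends to a permutation. By exchangeability, each realization of $A(\omega^{(\infty)})$ thus has the same moments as $A$, and so $A(\omega^{(\infty)})$ has distribution $\mu_0$. Let $\mu_1$ and $\mu_2$ be as in Proposition \ref{prop:switch}. That proposition and Lemma \ref{lem:apriori} give (b). Let $\mu_3$ be the distribution of $W=A((\bar x_{\sigma_n(a)})_{a\in I})$.

Both $A(\omega^{(\infty)})-B(\omega^{(\infty)})$ and $W-B(\omega^{(n)})$ are images under $A$ of a constant family, whose random value $m$ has norm at most $2K$. They therefore have the form $\sqrt{N/2}\,(m+m^*)\otimes P$, where $P$ is the projection onto the constant vectors of $\C^N$. Since $\tr_N(P)=1/N$, Lemma \ref{lem:rank} gives (a).

Finally, $W$ is a matrix of the kind considered in Section \ref{sec:iid}. We take $H=L^2(\M,\tau)$, the uniform measure on $\Sigma=[n]^2$, and the involution $(k,l)\mapsto(l,k)$, together with
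\[
s_{ij}=(\sigma_n(i,j),\sigma_n(j,i)),\qquad w(k,l)=\frac{\bar x_k+\bar x_l^*}{\sqrt2},\qquad L=2\sqrt2K .
\]
As $\sum_k\bar x_k=0$, all entries are centered and $\E[w^*bw]=\eta_\ux(b)$ for $b\in\M$. So (c) is \eqref{eq:iidlocal} for the vector $\xi=1\in L^2(\M,\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two steps in (a) contribute at most $2\pi/(Ny)$. Since $g_\mu(z)=-i\int_0^\infty e^{itz}\hat\mu(-t)\dd t$, the step in (b) contributes at most
\[
\frac C{N^2}\Big(\frac K{y^2}+\frac{K^3}{y^4}\Big)\le\frac C{N^2}\Big(\frac1y+\frac{2K^3}{y^4}\Big).
\]
Adding (c) proves \eqref{eq:local}. If $y\ge K/N$, then \eqref{eq:global} follows from \eqref{eq:local} and $|g_S(z)|\le1/y$. If $y<K/N$, it follows from the trivial bound $2/y$ on its left-hand side.
\end{proof}

\section{Operator-valued matrices}\label{sec:matrices}

\subsection{Wasserstein and Kolmogorov distances}
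Let $Q_S(\epsilon)=\sup_t\mu_S([t,t+\epsilon])$ be the concentration function of $S$. No regularity of $\mu_S$ is assumed in the next result.

\begin{theorem}\label{thm:dist}
Under the hypotheses of Theorem \ref{thm:main},
\begin{equation}\label{eq:dist}
\Was(\mu_A,\mu_S)\le\frac{CK}{\sqrt N},\qquad \Kol(\mu_A,\mu_S)\le C\,Q_S\Big(\frac K{\sqrt N}\Big).
\end{equation}
Moreover, for every $2\le p<\infty$,
\begin{equation}\label{eq:Lp}
\Was(\mu_A,\mu_S)\le C\inf_{\rho>0}\Big(\frac\rho{\sqrt N}+\big\|(|x_1|-\rho)_+\big\|_2\Big)\le2C\,\|x_1\|_p\,N^{1/p-1/2}.
\end{equation}
\end{theorem}

In particular, the Kolmogorov distance is $O(N^{-\beta/2})$ whenever $F_{\mu_S}$ is $\beta$-H\"older, uniformly in $N$. By \eqref{eq:Lp}, the Wasserstein distance tends to zero as soon as $|x_1|^2$ is uniformly integrable, with no bound on the operator norm.

\begin{proof}
Put $\epsilon=K/\sqrt N$ and $Q=Q_S(\epsilon)$. Since $\|S\|\le4K$, we have $Q\ge1/(9\sqrt N)$. With the measures of Proposition \ref{prop:chain}, let $\Delta_j=F_{\mu_j}-F_{\mu_{j+1}}$ and $\Delta=\sum_{j=0}^3\Delta_j$. Let $P_y(s)=y/(\pi(s^2+y^2))$ be the Poisson kernel, and set
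\[
\kappa(s)=2P_\epsilon(s)-P_{2\epsilon}(s)=\frac{6\epsilon^3}{\pi(s^2+\epsilon^2)(s^2+4\epsilon^2)} .
\]
This is a symmetric probability density with variance $2\epsilon^2$.

\smallskip
\noindent\textbf{Step 1.} We show that, for $0\le j\le3$,
\begin{equation}\label{eq:smoothed}
\|\Delta_j*\kappa\|_{L^1}\le C\epsilon,\qquad\|\Delta_j*\kappa\|_{L^\infty}\le CQ .
\end{equation}
For $j=0,2$, this follows from (a).

For $j=3$, the function $\Phi(z)=\int\Delta_3(s)(z-s)^{-1}\dd s$ tends to zero as $\Im(z)\to\infty$. It satisfies $\Phi'=g_{\mu_3}-g_S$ and $\Im\Phi(t+iy)=-\pi\,\Delta_3*P_y(t)$. Hence (c) gives, for $y\ge\epsilon$,
\[
|\Delta_3*P_y(t)|\le C\epsilon^2\int_\epsilon^\infty\frac{|\Im g_S(t+iv)|}{v^2}\dd v .
\]
We have $\int|\Im g_S(t+iv)|\dd t=\pi$, which gives the $L^1$ bound. Cutting the line into intervals of length $\epsilon$ gives, for $v\ge\epsilon$,
\[
|\Im g_S(t+iv)|\le2Q\sum_{m\ge0}\frac v{m^2\epsilon^2+v^2}\le\frac{CQ}\epsilon,
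\]
and the $L^\infty$ bound follows.

For $j=1$, (b) bounds the Fourier transform of $\Delta_1*\kappa$ by $CKN^{-2}(1+K^2t^2)e^{-\epsilon|t|}$. Fourier inversion and Plancherel's identity then yield
\[
\|\Delta_1*\kappa\|_{L^\infty}\le CN^{-1/2}\le CQ,\qquad\|\Delta_1*\kappa\|_{L^2}^2\le CKN^{-3/2}.
\]
The measures $\mu_1*\kappa$ and $\mu_2*\kappa$ have second moments at most $CK^2$, so $|\Delta_1*\kappa(t)|\le CK^2/t^2$. We use the Cauchy--Schwarz inequality for $|t|\le K\sqrt N$ and this tail bound for $|t|>K\sqrt N$. The result is $\|\Delta_1*\kappa\|_{L^1}\le CK/\sqrt N$.

\smallskip
\noindent\textbf{Step 2.} We remove the smoothing. The total variation of $\Delta$ is at most $2$, so $\|\Delta-\Delta*\kappa\|_{L^1}\le2\int|s|\kappa(s)\dd s\le3\epsilon$. With \eqref{eq:smoothed}, this proves the first inequality in \eqref{eq:dist}.

Next, fix $t_0$. By monotonicity, $\Delta\ge\Delta(t_0)-6Q$ on $[t_0,t_0+6\epsilon]$, and $\Delta\le\Delta(t_0)+6Q$ on $[t_0-6\epsilon,t_0]$. By Chebyshev's inequality, $\theta=\int_{-3\epsilon}^{3\epsilon}\kappa\ge7/9$. Evaluating $\Delta*\kappa$ at $t_0\pm3\epsilon$, according to the sign of $\Delta(t_0)$, gives
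\[
\|\Delta*\kappa\|_{L^\infty}\ge\theta|\Delta(t_0)|-6Q-(1-\theta)\|\Delta\|_{L^\infty}.
\]
Taking the supremum over $t_0$ gives $\frac59\|\Delta\|_{L^\infty}\le\|\Delta*\kappa\|_{L^\infty}+6Q$. This proves the second inequality.

\smallskip
\noindent\textbf{Step 3.} For \eqref{eq:Lp}, let $x_k'=x_kh(|x_k|)$, where $h(t)=\rho/(t\vee\rho)$. By polynomial approximation of $h(\sqrt{\,\cdot\,})$, the family $\ux'$ is exchangeable. We have $\|x_k'\|_\infty\le\rho$ and $\|x_k-x_k'\|_2=\delta:=\|(|x_1|-\rho)_+\|_2$. The maps $A$ and \eqref{eq:S} are real-linear, and
\[
\|A(\ux)-A(\ux')\|_2\le\sqrt2\,\delta,\qquad\|S(\ux)-S(\ux')\|_2\le\delta .
\]
Lemma \ref{lem:rank} and \eqref{eq:dist} for $\ux'$ give the first inequality in \eqref{eq:Lp}. For the second, note that $\delta^2\le\rho^{2-p}\|x_1\|_p^p$ and choose $\rho=\|x_1\|_pN^{1/p}$.
\end{proof}

\subsection{Optimality}
The preceding estimates cannot be improved, even when $\M$ is commutative. By scaling we may take $K=1$.

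\begin{theorem}\label{thm:opt}
There are universal constants $c,C,N_0>0$ such that, for $N\ge N_0$, each of the following holds for some exchangeable family of $N^2$ commuting self-adjoint contractions.
\begin{enumerate}
\item[(i)] Given $0<y\le\sqrt N$,
\[
|g_A(iy)-g_S(iy)|\ge c\min\Big\{\frac1y,\ \frac1N\Big(\frac1y+\frac1{y^3}\Big)\Big\}.
\]
\item[(ii)] $\Was(\mu_A,\mu_S)\ge c/\sqrt N$, while $\|x_1\|_p\le N^{-1/p}$ for all $p\ge2$.
\item[(iii)] Given $0<\beta\le1$, we have $Q_S(\epsilon)\le C\epsilon^\beta$ for all $\epsilon>0$, while $\Kol(\mu_A,\mu_S)\ge cN^{-\beta/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $n=N^2$. We take $\M=L^\infty(\Omega)$ for a finite probability space $\Omega$, so that the $x_k$ are real random variables. Then $\mu_S$ is the average of the semicircle laws with the random variance $v=\frac1n\sum_k\bar x_k^2$.

(i) For $1\le y\le\sqrt N$, take all $x_k=1$. Then $S=0$ and $A=\sqrt{2N}P$ with $P$ of rank one, so the difference is at least $c/(Ny)$.

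Now let $y\le1$. Multiplying the entries by $\lambda\in(0,1]$ and replacing $y$ by $\lambda y$ leaves $y|g_A(iy)-g_S(iy)|$ unchanged. It is therefore enough to obtain the lower bound $c/(Ny^3)$ when $N_0\le Ny^2\le N$.

Let $p=\delta^2y^2$, where $\delta\le1/2$ will be chosen below. We consider two i.i.d.\ families. In the first, each entry equals $1$ or $-1$ with probability $p/2$ each, and is $0$ otherwise. In the second, each entry is uniform on $\{\pm\sqrt p\}$. Both laws are symmetric with variance $p$. Their fourth moments are $p$ and $p^2$, and their sixth moments are at most $p$. Call the two matrices $A,A'$ and the two semicircular elements $S,S'$.

We exchange the entries one at a time. At position $(i,j)$, let $A_0$ be the current matrix with the variable $x_{ij}$ set to zero. Put $z=iy$, $R=R_{A_0}(z)$ and $X=(E_{ij}+E_{ji})/\sqrt{2N}$. Then
\[
R_{A_0+\xi X}(z)=\sum_{k=0}^5\xi^kR(XR)^k+\xi^6R_{A_0+\xi X}(z)(XR)^6 .
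\]
The matrix $X$ has rank at most $2$ and norm at most $\sqrt{2/N}$. Hence the exchange contributes
\[
(p-p^2)\,\E\tr_N[R(XR)^4]+O(pN^{-4}y^{-7})
\]
to $g_A(z)-g_{A'}(z)$. Let $\Pi$ be the projection onto the span of $e_i$ and $e_j$. Both $(R-z^{-1})\Pi$ and $\Pi(R-z^{-1})$ have norm at most $y^{-2}\|A_0\Pi\|$. Bounding by the Hilbert--Schmidt norm gives $\E\|A_0\Pi\|^2\le4p$. Since $X=\Pi X\Pi$, we can replace the five resolvents by $z^{-1}$, one after the other, and obtain
\[
\E\tr_N[R(XR)^4]=z^{-5}\tr_N(X^4)+O(\sqrt p\,N^{-3}y^{-6}).
\]
As $\tr_N(X^4)\ge1/(2N^3)$, summing over the $N^2$ positions gives
\begin{equation}\label{eq:lower}
|g_A(iy)-g_{A'}(iy)|\ge\frac p{Ny^5}\Big(\frac14-C\delta-\frac C{Ny^2}\Big).
\end{equation}

On the other hand, $g_S(iy)=\E f(v)$, where $f(v)=-2i/(y+\sqrt{y^2+4v})$ satisfies $|f''|\le4y^{-5}$ on $[0,\infty)$. For both families, $v=\frac1n\sum_kx_k^2-\av(\ux)^2$ has mean $p(1-1/n)$ and variance at most $4p/n$. Taylor's formula gives $|g_S(iy)-g_{S'}(iy)|\le16p/(N^2y^5)$.

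Choose $\delta$ small and $N_0$ large. Comparing this bound with \eqref{eq:lower}, we find that one of the two families has an error of at least $p/(16Ny^5)=\delta^2/(16Ny^3)$.

(ii) Let $\ux$ be a uniformly random arrangement of $\lfloor N/8\rfloor$ ones among zeros. Then $A$ has rank at most $N/4$, so $\mu_A(\{0\})\ge3/4$. The variance $v$ is deterministic and of order $1/N$. Thus $F_{\mu_A}-F_{\mu_S}\ge1/8$ on $[0,c/\sqrt N]$. Also, $\|x_1\|_p^p\le1/N$.

(iii) With probability $\theta=N^{-\beta/2}$, use the family in (ii). Otherwise, use a uniformly random arrangement of $\lfloor n/2\rfloor$ ones among zeros. Then
\[
Q_S(\epsilon)\le\theta\min(1,C\sqrt N\epsilon)+\min(1,C\epsilon)\le C\epsilon^\beta .
\]
The measure $\mu_S$ has no atom, whereas $\mu_A(\{0\})\ge3\theta/4$. Hence $\Kol(\mu_A,\mu_S)\ge3\theta/8$.
\end{proof}

\subsection{Infinite exchangeable entries}
For an infinite sequence, $S$ can be replaced by an element that does not depend on $N$. The following result sharpens \cite[Theorem 4.2]{BC} and extends it to all $(\M,\tau)$.

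\begin{theorem}\label{thm:infinite}
Let $(x_k)_{k\ge1}$ be an exchangeable sequence in $\M$ with $\|x_1\|_\infty\le K$. Let $E$ be the conditional expectation onto its tail algebra $\M_{\rm tail}$, and put $x^\circ=x_1-E[x_1]$. Then \eqref{eq:global}, \eqref{eq:local}, \eqref{eq:dist} and \eqref{eq:Lp} hold for every $N$ when $S$ is the semicircular element over $\M_{\rm tail}$ with variance
\[
\eta(b)=\tfrac12E\big[x^\circ b(x^\circ)^*+(x^\circ)^*bx^\circ\big].
\]
\end{theorem}

\begin{proof}
Let $\eta_n$ and $S_n$ be associated with $(x_1,\dots,x_n)$ by \eqref{eq:eta} and \eqref{eq:S}. We keep $N$ fixed and let $n\to\infty$.

By K\"ostler's extended de Finetti theorem \cite{Ko}, the $x_k$ are identically distributed and conditionally independent over $\M_{\rm tail}$. In particular, $E[aa']=E[a]E[a']$ when $a$ and $a'$ lie in the algebras generated over $\M_{\rm tail}$ by $x_k$ and $x_l$ respectively, with $k\ne l$. For $b\in\M_{\rm tail}$, the elements $x_kbx_k^*-E[x_1bx_1^*]$ are therefore orthogonal in $L^2$. The same is true of $x_k^*bx_k-E[x_1^*bx_1]$ and of $x_k-E[x_1]$. It follows that $\eta_n(b)\to\eta(b)$ in $L^2$.

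The maps $\eta_n$ have norm at most $4K^2$ on both $L^2$ and $L^\infty$. Induction in \eqref{eq:moments} then shows that the operator-valued moments of $S_n$ converge in $L^2$ to those of $S$. Hence $\mu_{S_n}\to\mu_S$ weakly, and all these measures are supported in $[-4K,4K]$. Cauchy transforms and Wasserstein distances converge under this limit, while $\Kol(\mu_A,\cdot)$ is lower semicontinuous. Finally, $\limsup_nQ_{S_n}(\epsilon)\le Q_S(\epsilon)$, by compactness and the portmanteau theorem. So all four estimates pass to the limit.
\end{proof}

\begin{remark}
The proof works for any subalgebra in place of $\M_{\rm tail}$ over which the sequence is identically distributed and conditionally independent. It thus covers identically distributed free entries. It also covers bounded i.i.d.\ random blocks in $M_d(\C)$, with $E$ the entrywise expectation. The constants do not depend on $d$, which may grow arbitrarily fast with $N$.
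\end{remark}

\section{Operator-valued Wigner matrices}\label{sec:wigner}

We now turn to the noncommutative form of the symmetric model of \cite{Ch}. Let $n\ge N(N+1)/2$, and let $\ux\in\M^n$ consist of self-adjoint elements. Index the first $N(N+1)/2$ of them as $(x_{ij})_{j\le i}$, put $x_{ji}=x_{ij}$, and let $W(\ux)=N^{-1/2}(x_{ij})_{i,j}$.

\begin{theorem}
If $\ux$ is exchangeable and $\|x_1\|_\infty\le K$, then \eqref{eq:global}, \eqref{eq:local}, \eqref{eq:dist} and \eqref{eq:Lp} hold with $W(\ux)$ in place of $A$. Here $S$ has variance $\eta(b)=\frac1n\sum_k\bar x_kb\bar x_k$.
\end{theorem}

\begin{proof}
In \eqref{eq:AB} take $I=\{(i,j):j\le i\}$, with $\lambda_a=1/2$ on the diagonal and $\lambda_a=1$ elsewhere. The proof of Proposition \ref{prop:chain} applies with two changes. First, a constant family $m=m^*$ is now mapped to $\sqrt N\,m\otimes P$, which gives (a). Second, for (c) we take $\Sigma=[n]$ with the trivial involution, $w(k)=\bar x_k$ and $L=2K$. The estimates \eqref{eq:global}, \eqref{eq:local} and \eqref{eq:dist} were deduced from (a)--(c) and $\|S\|\le4K$ alone. The truncation that proves \eqref{eq:Lp} preserves self-adjointness, and $\|W(\ux)-W(\ux')\|_2=\delta$.
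\end{proof}

\section{Operator-valued Wishart matrices}\label{sec:wishart}

Let $n=N^2$, and let $h_1,\dots,h_n$ be exchangeable in $\M$ with $\|h_1\|_\infty\le K$. Let $Y\in M_N(\M)$ be the matrix with these entries, and put $Z=n^{-1/2}\sum_k\bar h_k\otimes c_k$. This is an operator-valued circular element. The hermitization used for \cite[Theorem 6.3]{BC} now gives the rate $N^{-1}$, without any hypothesis on $\M$.

\begin{theorem}
Let $z\in\C\setminus[0,\infty)$, and let $\zeta\in\C^+$ satisfy $\zeta^2=z$. Then
\[
\big|(\tau\otimes\tr_N)[R_{YY^*/N}(z)]-g_{ZZ^*}(z)\big|\le\frac C{N|\zeta|}\Big(\frac1{\Im(\zeta)}+\frac{K^2}{\Im(\zeta)^3}\Big).
\]
\end{theorem}

\begin{proof}
The elements $x_k=\sqrt2\,h_k\otimes E_{12}$ are exchangeable in $M_2(\M)$. After reordering the tensor factors,
\[
A(\ux)=\frac1{\sqrt N}\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad S(\ux)=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix}.
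\]
By traciality, their Cauchy transforms at $\zeta$ are $\zeta g_{YY^*/N}(\zeta^2)$ and $\zeta g_{ZZ^*}(\zeta^2)$. It remains to apply \eqref{eq:global}.
\end{proof}

\section{Proof of Proposition \ref{prop:V}}\label{sec:proof}

We use the notation of Section \ref{sec:iid}. An \emph{edge} is a two-element subset of $[N]$, written $uv$. For a set $F$ of edges, let $\K_F\subset L^2(\Omega;H)$ consist of the functions that depend only on the labels of the edges in $F$ and have mean zero in each of these labels. By independence, the spaces $\K_F\otimes e_v$ are mutually orthogonal. We put
\[
\K^{(k)}=\bigoplus_{|F|=k,\ v\in[N]}\K_F\otimes e_v,\qquad\K^\circ=\bigoplus_{k\ge0}\K^{(k)} .
\]
Vectors in $\K^\circ$ do not depend on the diagonal entries of $W$.

A \emph{trail} of length $k$ is a sequence $\gamma=(i_0,\dots,i_k)$ with $i_0=1$ such that $i_0i_1,\dots,i_{k-1}i_k$ are distinct edges. Vertices may be repeated. Let $F(\gamma)$ be its set of edges, and let $\mathcal T_k$ be the collection of all such sets. For $F\in\mathcal T_k$, let $\nu(F)$ be the number of trails with edge set $F$.

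All these trails have the same endpoint $v(F)$. Indeed, the endpoint is $1$ if all degrees in $F$ are even, and otherwise it is the only vertex of odd degree other than $1$. We write $d(F)$ for the degree of $v(F)$ in $F$.

\begin{lemma}\label{lem:count}
Let $z_k=e^{k(k+1)/N}$. Then
\[
N^{-k}\sum_{F\in\mathcal T_k}\nu(F)^2\le z_k,\qquad N^{-k}\sum_{F\in\mathcal T_k,\ d(F)\ge2}\nu(F)^2d(F)\le\frac{9k}Nz_k .
\]
\end{lemma}

\begin{proof}
The case $k=0$ is clear, so let $k\ge1$. For any sequence $\gamma\in[N]^{k+1}$, let $m_v$ be the number of occurrences of $v$. Put $\Pi(\gamma)=\prod_v(2m_v-1)!!$, with $(-1)!!=1$.

Suppose that $\gamma$ is a trail. Attach one extra half-edge at its start and one at its end. Each vertex $v$ then carries $2m_v$ half-edges. A trail with edge set $F(\gamma)$ pairs these half-edges at each vertex, matching every arrival with the next departure. The trail can be recovered from these pairings. Hence $\nu(F(\gamma))\le\Pi(\gamma)$.

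Appending a vertex $v$ to a sequence multiplies $\Pi$ by $2m_v+1$. If the sequence has $j$ terms, these factors add up to $N+2j$ as $v$ varies. Therefore
\[
\sum_{F\in\mathcal T_k}\nu(F)^2=\sum_{\text{trails }\gamma}\nu(F(\gamma))\le\sum_{\gamma\in[N]^{k+1},\ i_0=1}\Pi(\gamma)=\prod_{j=1}^k(N+2j)\le N^kz_k .
\]

For the second bound, let $m(\gamma)=\#\{j<k:i_j=i_k\}$. For a trail we have $d(F(\gamma))\le2m(\gamma)+1$. This is at most $3m(\gamma)$ when $d(F(\gamma))\ge2$, since then $m(\gamma)\ge1$. The weight $\Pi$ is invariant under permutations of the positions and under relabelings of the vertices. So, for each $j<k$,
\[
\sum_{\gamma:\ i_0=1,\ i_j=i_k}\Pi(\gamma)=\frac1N\sum_{\gamma:\ i_0=i_1}\Pi(\gamma)=3\prod_{l=2}^k(N+2l)\le3N^{k-1}z_k .
\]
Summing over $j$ completes the proof.
\end{proof}

\noindent\textbf{Step 1: the map on each level.}
For a trail $\gamma$ of length $k$ and $\phi\in\F_k$, set
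\[
U_\gamma\phi=\phi(s_{i_1i_0},s_{i_2i_1},\dots,s_{i_ki_{k-1}}).
\]
These labels are independent and have the law of $\Sigma$. Hence $U_\gamma$ is an isometry from $\F_k$ into $\K_{F(\gamma)}$. We define
\[
T\phi=N^{-k/2}\sum_{\gamma}U_\gamma\phi\otimes e_{i_k}\in\K^{(k)},
\]
where the sum runs over the trails of length $k$. The component of $T\phi$ in $\K_F\otimes e_{v(F)}$ has norm at most $N^{-k/2}\nu(F)\|\phi\|$, and all other components vanish. By Lemma \ref{lem:count},
\begin{equation}\label{eq:T}
\|T\phi\|\le z_k^{1/2}\|\phi\| .
\end{equation}

\noindent\textbf{Step 2: the action of $W$.}
Let $\E_{uv}$ denote averaging over the label of the edge $uv$. On $\K^\circ$ we have $W=W_++W_-+W_0+W_{\rm d}$, where for $\Psi\in\K_F$
\begin{align*}
W_+(\Psi\otimes e_v)&=N^{-1/2}\sum_{u\ne v:\ uv\notin F}w_{uv}\Psi\otimes e_u,\\
W_-(\Psi\otimes e_v)&=N^{-1/2}\sum_{u:\ uv\in F}\E_{uv}[w_{uv}\Psi]\otimes e_u,\\
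W_0(\Psi\otimes e_v)&=N^{-1/2}\sum_{u:\ uv\in F}(1-\E_{uv})[w_{uv}\Psi]\otimes e_u,\\
W_{\rm d}(\Psi\otimes e_v)&=N^{-1/2}w_{vv}\Psi\otimes e_v .
\end{align*}
The summands in the first three lines belong to $\K_{F\cup\{uv\}}\otimes e_u$, $\K_{F\setminus\{uv\}}\otimes e_u$ and $\K_F\otimes e_u$ respectively. We examine the four operators on $T\phi$, for $\phi\in\F_k$.

The operator $W_+$ extends each trail by an unused edge in all possible ways. This gives the exact identity
\begin{equation}\label{eq:plus}
W_+T\phi=T\ell\phi .
\end{equation}

The operator $W_{\rm d}$ has norm at most $L/\sqrt N$. Since the diagonal entries are centered and independent of the labels, it maps $\K^\circ$ into the orthogonal complement of $\K^\circ$.

The vector $W_0T\phi$ has components only in the spaces $\K_F\otimes e_u$ where $F\in\mathcal T_k$ and $u$ is a neighbor of $v(F)$ in $F$. As $u\ne v(F)$, it is orthogonal to the range of $T$ on every level. Each of these components has norm at most $LN^{-(k+1)/2}\nu(F)\|\phi\|$. By Lemma \ref{lem:count},
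\begin{equation}\label{eq:zero}
\|W_0T\phi\|^2\le\frac{L^2}{N^{k+1}}\sum_{F\in\mathcal T_k}\nu(F)^2d(F)\,\|\phi\|^2\le\frac{L^2}N\Big(1+\frac{9k}N\Big)z_k\|\phi\|^2 .
\end{equation}

It remains to prove that
\begin{equation}\label{eq:minus}
\|W_-T\phi-T\ell^*\phi\|\le\frac{6Lk}Nz_k^{1/2}\|\phi\| .
\end{equation}
Both vectors vanish for $k=0$, so let $k\ge1$. Write $W_-T\phi=\Psi'+\Psi''$. Here $\Psi'$ collects the terms in which the deleted edge is the last edge of the trail, and $\Psi''$ collects the others.

Let $\gamma'$ be $\gamma$ with its last step removed. For $u=i_{k-1}$ and $v=i_k$ we have $w_{uv}=w(s_{vu})^*$, and so $\E_{uv}[w_{uv}U_\gamma\phi]=U_{\gamma'}\ell^*\phi$. A given trail $\gamma'$ has exactly $N-1-d(F(\gamma'))$ extensions by one step. Hence
\[
\Psi'-T\ell^*\phi=-N^{-(k-1)/2}\sum_{\gamma'}\frac{1+d(F(\gamma'))}N\,U_{\gamma'}\ell^*\phi\otimes e_{i_{k-1}} .
\]
Since $1+d(F(\gamma'))\le k$, the argument for \eqref{eq:T} gives $\|\Psi'-T\ell^*\phi\|\le(Lk/N)z_k^{1/2}\|\phi\|$.

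Now consider the component of $\Psi''$ in $\K_{F'}\otimes e_u$, where $|F'|=k-1$. It comes from trails with edge set $F=F'\cup\{uv\}$ and endpoint $v=v(F)$, whose last edge is not $uv$. That last edge contains $v$ and belongs to $F'$. Thus $d(F)\ge2$, and there are at most $2k$ possible vertices $v$ for the given pair $(F',u)$. By the Cauchy--Schwarz inequality, the squared norm of this component is at most
\[
2k\,\frac{L^2}{N^{k+1}}\sum_v\nu(F'\cup\{uv\})^2\,\|\phi\|^2,
\]
where the sum runs over those vertices $v$. When we sum over $(F',u)$, a set $F\in\mathcal T_k$ with $d(F)\ge2$ occurs at most once for each neighbor $u$ of $v(F)$. Lemma \ref{lem:count} therefore gives
\[
\|\Psi''\|^2\le\frac{2kL^2}N\cdot\frac{9k}Nz_k\|\phi\|^2 .
\]
As $1+\sqrt{18}<6$, this proves \eqref{eq:minus}.

\medskip
\noindent\textbf{Step 3: truncation at level $\sqrt N$.}
Let $\chi_k=(1-k^2/N)_+$, and define $V\phi=\chi_kT\phi$ for $\phi\in\F_k$. For $k\le\sqrt N+1$ we have $z_k\le e^6$. Since the spaces $\K^{(k)}$ are orthogonal, \eqref{eq:T} gives $\|V\|\le C$. Property (i) holds because each $U_\gamma$ commutes with $B(H)$, because $\chi_0=1$, and because $V\F_k$ is orthogonal to $V\F_0$ for $k\ge1$.

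By \eqref{eq:plus}, we can write $D=D_++D_-+D_0$, where for $\phi\in\F_k$
\begin{align*}
D_+\phi&=(\chi_k-\chi_{k+1})T\ell\phi,\\
D_-\phi&=(\chi_k-\chi_{k-1})T\ell^*\phi+\chi_k(W_-T\phi-T\ell^*\phi),\\
D_0\phi&=(W_0+W_{\rm d})V\phi .
\end{align*}
The operator $D_+$ vanishes on $\F_k$ unless $k<\sqrt N$. The operator $D_-$ vanishes on $\F_k$ unless $1\le k<\sqrt N+1$. We have $|\chi_{k+1}-\chi_k|\le(2k+1)/N$. With \eqref{eq:T} and \eqref{eq:minus}, this gives
\begin{equation}\label{eq:Dpm}
\|D_+|_{\F_k}\|\le\frac{CL(k+1)}N,\qquad\|D_-|_{\F_k}\|\le\frac{CLk}N .
\end{equation}
The operators $D_\pm$ map $\F_k$ into $\K^{(k\pm1)}$, and $W_0V$ maps it into $\K^{(k)}$. So the norm of each of them is the supremum of its norms on the individual levels. By \eqref{eq:zero} and \eqref{eq:Dpm}, these three norms are at most $CL/\sqrt N$. The same bound holds for $W_{\rm d}V$, and (ii) follows.

Finally, the range of $D_0$ is orthogonal to that of $V$. Let $\phi_k$ and $\psi_k$ be the components of $\phi$ and $\psi$ in $\F_k$. Then \eqref{eq:Dpm} gives
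\[
|\langle V\psi,D\phi\rangle|\le\frac{CL}N\sum_{k\ge1}k\big(\|\psi_k\|\,\|\phi_{k-1}\|+\|\psi_{k-1}\|\,\|\phi_k\|\big).
\]
The Cauchy--Schwarz inequality yields (iii). \qed

\end{document}
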